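# Intrinsic energy is a loop Schur function: a proof by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that the intrinsic energy of a tensor product of one-row Kirillov–Reshetikhin crystals is the minimum weight of a semistandard tableau of stretched staircase shape. We give a short proof that uses only sums and inequalities. The weight of a suitably shifted Gelfand–Tsetlin pattern does not change when the entries of a level are permuted. Sorting the levels in one way gives the upper bound, and rearranging them in another way gives the lower bound. A separate short computation gives the polynomial version of the theorem.

## 1. Introduction

### The theorem

Fix $n\ge2$ and put $N=n-1$. A *row* $b$ is a one-row semistandard tableau in the letters $1,\dots,n$. Equivalently, it is an element of the crystal of a symmetric power of the standard representation of $U_q'(\widehat{\mathfrak{sl}}_n)$. Let $b(r)$ be the number of letters $r$ in $b$, extended $n$-periodically to all $r\in\mathbb Z$. Let $|b|=b(1)+\dots+b(n)$.

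We start from the same description of energy as [LP, §§3.1–3.2]. For rows $b,c$, put

$$
\kappa_r=\min_{0\le s\le N}\Big(\sum_{u=r}^{r+s-1}c(u)+\sum_{u=r+s+1}^{r+N}b(u)\Big). \tag{1}
$$

The combinatorial $R$-matrix $R(b\otimes c)=\tilde c\otimes\tilde b$ and the local coenergy $H$ satisfy the standard formulas (see [HHIKTT])

$$
\tilde b(r)=b(r)+\kappa_r-\kappa_{r+1},\qquad H(b\otimes c)=\kappa_1. \tag{2}
$$

Given rows $b_1,\dots,b_m$, let $b_{ij}$ be the result of carrying $b_i$ to position $j$. That is, $b_{ii}=b_i$, and for $j>i$ the row $b_{ij}$ is the right factor of $R(b_{i,j-1}\otimes b_j)$. The *intrinsic energy* of $b_1\otimes\dots\otimes b_m$ is

$$
D=\sum_{1\le i<j\le m}H_{ij},\qquad H_{ij}=H(b_{i,j-1}\otimes b_j). \tag{3}
$$

Let $\mathcal T$ be the set of semistandard tableaux of shape $(N(m-1),\dots,2N,N)$ with entries in $\{1,\dots,m\}$. Write $x_j^{(r+j-1)}=b_j(r)$. The *weight* of $T\in\mathcal T$ is

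$$
\operatorname{wt}(T)=\sum_{(k,l)}x_{T(k,l)}^{(k-l)},
$$

where $(k,l)$ runs over the cells of $T$, with $k$ the row and $l$ the column.

**Theorem 1** (Lam–Pylyavskyy [LP, Theorems 1.1 and 1.2]). *For all rows $b_1,\dots,b_m$,*

$$
D=\min_{T\in\mathcal T}\operatorname{wt}(T).
$$

*Equivalently, $D$ is the tropicalization of the loop Schur function*

$$
s^{(0)}_{(n-1)\delta_{m-1}}=\sum_{T\in\mathcal T}\prod_{(k,l)}x_{T(k,l)}^{(k-l)}.
$$

### Previous work

The only earlier proof I know is the original one. It lifts $D$ to a rational function and then proceeds in two stages.

1. A simultaneous induction gives closed formulas for iterated birational $R$-matrices and their local energies. These express the rational energy as a product of auxiliary polynomials $\sigma$ [LP, Lemma 3.1 and Theorem 3.2].
2. The loop Schur function is shown to equal the same product [LP, Theorem 2.5]. This uses the loop Jacobi–Trudi formula, identities among three families $e,h,\tau$ of polynomials, the kernel of an enlarged Jacobi–Trudi matrix, and another induction.

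Later papers build on these results. The theorem is quoted from [LP] in [LP2] and in [BFPS], which obtains further formulas for energy. Chepuri and Lin [CL] extend the formulas of the first stage. Frieden [F] proves a ratio-of-alternants formula for loop Schur functions, stated in [L], and uses both stages as inputs to derive a polynomial form of it.

### What is new

Section 2 proves Theorem 1 directly from (1)–(3). It needs neither of the two stages, and it uses no rational lift, determinant or symmetric function identity. It also does not use the Yang–Baxter equation or the $R$-invariance of either side. The only other input is the encoding of tableaux by Gelfand–Tsetlin patterns. The proof constructs a minimizing tableau by making $\binom m2$ greedy choices and sorting.

The argument in [LP] also gives an identity of polynomials before tropicalization. So that nothing is lost, Section 3 derives that identity from the same two lemmas and one column reduction. Section 3 is not needed for Theorem 1.

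## 2. Proof of Theorem 1

Capital letters denote partial sums. For a row $b$, define $B:\mathbb Z\to\mathbb Z$ by

$$
B(0)=0,\qquad B(t)-B(t-1)=b(t).
$$

Thus $B(t+n)=B(t)+|b|$. In the same way, $C,\tilde B,B_j,B_{ij}$ are attached to $c,\tilde b,b_j,b_{ij}$.

### Two rows

**Lemma 1.** *For rows $b,c$, put*

$$
\phi(v,t)=C(v+N)-C(t)+\tilde B(t)-B(v)\qquad(v,t\in\mathbb Z).
$$

*Then for every $t$:*

(a) $\displaystyle\min_{t-N\le v\le t}\phi(v,t)=H(b\otimes c)$.

(b) *If $|b|\le|c|$, then $\phi(v,t)\ge H(b\otimes c)$ for all $v\ge t-N$. If $|b|\ge|c|$, then the same inequality holds for all $v\le t$.*

*Proof.* In (1), take $r=t+1$ and $s=v+N-t$. The first sum is $C(v+N)-C(t)$. The second is $B(t+n)-B(v+n)=B(t)-B(v)$. Hence

$$
\kappa_{t+1}=\min_{t-N\le v\le t}\big(C(v+N)-C(t)+B(t)-B(v)\big).
$$

Summing (2) gives $\tilde B(t)-B(t)=\kappa_1-\kappa_{t+1}$. Adding this to both sides proves (a).

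For (b), note that $\phi(v+n,t)=\phi(v,t)+|c|-|b|$, and that $[t-N,t]$ contains every residue modulo $n$. In either case we can therefore move $v$ into this interval, in steps of $n$, without increasing $\phi$. Now apply (a). ∎

For $i<j$, let $\phi_{ij}$ be the function $\phi$ of the pair $(b_{i,j-1},b_j)$:

$$
\phi_{ij}(v,t)=B_j(v+N)-B_j(t)+B_{ij}(t)-B_{i,j-1}(v).
$$

Since $\kappa_r$ is periodic in $r$, formula (2) gives $|\tilde b|=|b|$. So the rows of this pair have lengths $|b_i|$ and $|b_j|$.

### Arrays

An *array* is a family of integers $p=(p_{ij})_{1\le i\le j\le m}$ with $p_{im}=0$ for all $i$. Its $j$th *level* is $(p_{1j},\dots,p_{jj})$. Its *weight* is

$$
\operatorname{wt}(p)=\sum_{j=1}^m\Big(\sum_{i<j}B_j(p_{i,j-1}+N)-\sum_{i\le j}B_j(p_{ij})\Big). \tag{4}
$$

A *pattern* is an array $a$ such that

$$
a_{kj}-N\le a_{k,j-1}\le a_{k+1,j}\qquad(1\le k<j\le m). \tag{5}
$$

**Lemma 2.**

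(a) *There is a weight-preserving bijection between $\mathcal T$ and the set of patterns.*

(b) *Permuting the entries within each level of an array does not change its weight.*

(c) *Every array $p$ satisfies $\operatorname{wt}(p)=\sum_{i<j}\phi_{ij}(p_{i,j-1},p_{ij})$.*

*Proof.* (a) Let $\mu_{kj}$ be the number of entries $\le j$ in row $k$ of $T$. The map $T\mapsto(\mu_{kj})_{k\le j}$ is the usual Gelfand–Tsetlin bijection [S, §7.10] from $\mathcal T$ onto the integer families with

$$
\mu_{km}=N(m-k),\qquad \mu_{kj}\ge\mu_{k,j-1}\ge\mu_{k+1,j}.
$$

The substitution $a_{kj}=N(j-k)-\mu_{kj}$ turns these conditions into $a_{km}=0$ and (5).

Since $N\equiv-1\pmod n$, an entry $j$ in cell $(k,l)$ has weight

$$
b_j(k-l-j+1)=b_j\big(N(j-k)-l+1\big).
$$

The entries $j$ of row $k$ occupy the columns $\mu_{k,j-1}<l\le\mu_{kj}$, where $\mu_{j,j-1}=0$. Their total weight is thus $B_j(a_{k,j-1}+N)-B_j(a_{kj})$ if $k<j$, and $-B_j(a_{jj})$ if $k=j$. Summing over $k\le j$ gives (4).

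(b) This is immediate from (4).

(c) Fix $i$ and sum $\phi_{ij}(p_{i,j-1},p_{ij})$ over $j>i$. The terms $B_{ij}(p_{ij})-B_{i,j-1}(p_{i,j-1})$ telescope to

$$
B_{im}(0)-B_{ii}(p_{ii})=-B_i(p_{ii}).
$$

As $i$ varies, these are the terms of (4) with $i=j$. The remaining terms $B_j(p_{i,j-1}+N)-B_j(p_{ij})$ are the terms of (4) with $i<j$. ∎

By Lemma 2(a), it remains to show that the least weight of a pattern is $D$.

### Some pattern has weight $D$: sort by value

Start from $p_{im}=0$. For $j=m,\dots,2$ and each $i<j$, use Lemma 1(a) to choose $p_{i,j-1}$ with

$$
p_{ij}-N\le p_{i,j-1}\le p_{ij} \tag{6}
$$

and $\phi_{ij}(p_{i,j-1},p_{ij})=H_{ij}$. Sort each level of $p$ into weakly increasing order, and call the result $a$. By Lemma 2(b,c),

$$
\operatorname{wt}(a)=\operatorname{wt}(p)=\sum_{i<j}H_{ij}=D.
$$

We check that $a$ satisfies (5). Let $k<j$.

- At least $k$ indices $i<j$ have $p_{i,j-1}\le a_{k,j-1}$. By (6), they have $p_{ij}\le a_{k,j-1}+N$. Hence $a_{kj}\le a_{k,j-1}+N$.
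- At least $k+1$ indices $i\le j$ have $p_{ij}\le a_{k+1,j}$. At least $k$ of them are less than $j$, and by (6) these have $p_{i,j-1}\le a_{k+1,j}$. Hence $a_{k,j-1}\le a_{k+1,j}$.

So $a$ is a pattern of weight $D$.

### Every pattern has weight at least $D$: sort by length

Let $a$ be a pattern. For each $j$, list the indices $i=1,\dots,j$ in increasing order of $|b_i|$, breaking ties by increasing index. Let $\rho_j(i)$ be the position of $i$ in this list. Permute each level of $a$ by setting

$$
p_{ij}=a_{\rho_j(i),\,j}.
$$

Fix $i<j$ and put $k=\rho_{j-1}(i)$, so that $p_{i,j-1}=a_{k,j-1}$. The $j$th list is obtained from the previous one by inserting $j$. There are two cases.

- If $|b_i|\le|b_j|$, then $j$ is inserted after $i$. So $p_{ij}=a_{kj}$, and (5) gives $p_{i,j-1}\ge p_{ij}-N$.
- If $|b_i|>|b_j|$, then $j$ is inserted before $i$. So $p_{ij}=a_{k+1,j}$, and (5) gives $p_{i,j-1}\le p_{ij}$.

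In both cases Lemma 1(b) gives $\phi_{ij}(p_{i,j-1},p_{ij})\ge H_{ij}$. By Lemma 2(b,c),

$$
\operatorname{wt}(a)=\operatorname{wt}(p)\ge\sum_{i<j}H_{ij}=D.
$$

This completes the proof of Theorem 1. ∎

**Example.** Take $n=4$ and $b_1\otimes b_2\otimes b_3=13\otimes1224\otimes123$, as in [LP, §3.2]. Then $b_{12}=24$.

For $v=-3,\dots,0$, the values of $\phi_{13}(v,0)$ are $2,2,3,3$, and those of $\phi_{23}(v,0)$ are $3,2,3,3$. Choose $p_{12}=-3$ and $p_{22}=-2$. For $v=-6,\dots,-3$, the values of $\phi_{12}(v,-3)$ are $1,2,2,2$, so $p_{11}=-6$.

Here the levels are already sorted. The corresponding tableau has rows $111111$ and $223$. Its weight is $5$, which equals $D=1+2+2$.

**Remark.** The proof never uses that the $b_i(r)$ are nonnegative integers. It therefore proves an equality of piecewise-linear functions on all of $\mathbb R^{mn}$. Two of its devices are familiar from other settings: Lemma 2(c) is reweighting by a potential, as in shortest-path problems, and sorting by value is the uncrossing of lattice paths.

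## 3. Supplement: the polynomial identity

In this section the $b_i(r)$, for $r\in\mathbb Z/n\mathbb Z$, are independent variables. Read the definitions of $\kappa$, $\tilde b$, $H$, $D$, $B$, $\phi$ and $\operatorname{wt}$ with $(\min,+,-,0)$ replaced by $(+,\times,\div,1)$, leaving arithmetic on indices and arguments unchanged. Then $D=\prod_{i<j}H_{ij}$ is the rational energy of [LP, §3.3].

The proofs of Lemma 1(a) and Lemma 2 use only reindexing and telescoping, so these statements hold in the new reading. With $q_i=b_i(1)\cdots b_i(n)$, we have $B_{ij}(0)=1$ and $B_{ij}(t+n)=q_iB_{ij}(t)$.

**Theorem 2** ([LP, Theorems 2.5 and 3.2 combined]). *The rational energy $D$ equals $s^{(0)}_{(n-1)\delta_{m-1}}$.*

The determinant below is a form of the loop alternant of [L, F], and its Vandermonde evaluation at the staircase appears in [F]. The column reduction is the classical one that derives the branching rule for Schur polynomials from the bialternant formula. What we add is that the local energies appear as its normalizing constants.

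*Proof.* For $t\in\mathbb Z^j$, put

$$
A_j(t)=\det\Big(\frac{q_i^{\,j-k}}{B_{ij}(t_k)}\Big)_{i,k=1}^j .
$$

Call $t$ *admissible* if $t_k-N\le t_{k+1}$ for all $k<j$. For $v\in\mathbb Z^{j-1}$, write $v\prec t$ if $t_k-N\le v_k\le t_{k+1}$ for all $k<j$. This is condition (5), and it implies that $v$ is admissible. We claim that for $j\ge2$ and admissible $t$,

$$
A_j(t)=\Big(\prod_{i<j}\frac{q_i-q_j}{H_{ij}}\Big)\sum_{v\prec t}\frac{\prod_{k<j}B_j(v_k+N)}{\prod_{k\le j}B_j(t_k)}\,A_{j-1}(v). \tag{7}
$$

Fix $j$ and put

$$
G_i(u)=\frac{B_j(u)}{B_{ij}(u)}\quad(i\le j),\qquad g_i(u)=\frac{B_j(u+N)}{B_{i,j-1}(u)}\quad(i<j).
$$

Lemma 1(a) says that $\sum_{u=w-N}^{w}g_i(u)=H_{ij}G_i(w)$ for every $w$. Also $q_ig_i(u+n)=q_jg_i(u)$. So for $i,k<j$, telescoping gives

$$
\begin{aligned}
(q_i-q_j)\sum_{u=t_k-N}^{t_{k+1}}g_i(u)
&=q_i\sum_{u=t_k-N}^{t_{k+1}}\big(g_i(u)-g_i(u+n)\big)\\
&=q_i\sum_{u=t_k-N}^{t_k}g_i(u)-q_i\sum_{u=t_{k+1}-N}^{t_{k+1}}g_i(u+n)\\
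&=H_{ij}\big(q_iG_i(t_k)-q_jG_i(t_{k+1})\big).
\end{aligned}
$$

Now $A_j(t)\prod_kB_j(t_k)=\det\big(q_i^{\,j-k}G_i(t_k)\big)$. In this matrix, subtract $q_j$ times column $k+1$ from column $k$, for $k=1,\dots,j-1$ in turn. Since $G_j=1$, the last row becomes $(0,\dots,0,1)$. For $i,k<j$, the $(i,k)$ entry becomes

$$
\frac{q_i-q_j}{H_{ij}}\sum_{v_k=t_k-N}^{t_{k+1}}q_i^{\,j-1-k}g_i(v_k).
$$

Expanding along the last row and using linearity in each column proves (7).

Iterate (7) from $t=(0,\dots,0)\in\mathbb Z^m$ down to $A_1(u)=1/B_1(u)$. By (4),

$$
A_m(0,\dots,0)=\frac{\prod_{1\le i<j\le m}(q_i-q_j)}{D}\sum_{\text{patterns }a}\operatorname{wt}(a).
$$

The left side is the Vandermonde determinant $\det(q_i^{\,m-k})=\prod_{i<j}(q_i-q_j)$, which is nonzero. Hence $D=\sum_a\operatorname{wt}(a)$, and this is the loop Schur function by Lemma 2(a). ∎

**Remark.** The product formula of [LP] also follows. Sum the multiplicative form of Lemma 2(c) over all arrays satisfying (6), first over level $1$, then over level $2$, and so on. By Lemma 1(a), the result is $D$.

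Under the substitution $\mu_{ij}=N(j-i)-p_{ij}$, condition (6) becomes $0\le\mu_{ij}-\mu_{i,j-1}\le N$. These arrays therefore encode the fillings of the stretched staircase in which row $i$ is a weakly increasing word in $i,\dots,m$ using each letter $j>i$ at most $N$ times, with no condition on columns. The weight computation in Lemma 2(a) applies to them unchanged.

The rows of such a filling are independent, and the generating function of row $i$ is by definition the polynomial $\sigma^{(i-1)}_{N(m-i)}(x_i,\dots,x_m)$ of [LP]. Thus

$$
s^{(0)}_{(n-1)\delta_{m-1}}=D=\prod_{i=1}^{m-1}\sigma^{(i-1)}_{N(m-i)}(x_i,\dots,x_m).
$$
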